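# A short proof of the convergence rate of random obstacle regression in Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talwai and Simchi-Levi proved that ridge regression with truncated Green functions attains the rate $n^{-\beta/(\alpha+\beta)}$ on metric measure Dirichlet spaces with volume exponent $\alpha$ and walk exponent $\beta<\alpha$. We derive their theorem from three short lemmas, using only textbook facts about Dirichlet forms. The main new step is that their capacitary Poincaré inequality follows from a positivity argument, which involves no geometry and gives an explicit constant. The proof needs no heat kernel or pointwise Green function estimates, no cutoff Sobolev inequality and no operator concentration. It gives a bound in expectation, for every $n$, under fewer hypotheses.

## 1. Introduction

### Setting

Let $(M,d)$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. Let $(\mathcal E,\mathcal F)$ be a regular, transient, symmetric Dirichlet form on $L^2(\mu)$. As in [TS], its semigroup $T_t$ has a heat kernel $p_t(x,y)$, which we take symmetric and jointly measurable. The Green function is
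$$G(x,y)=\int_0^\infty p_t(x,y)\,dt .$$
Let $\mathcal H$ be the extended Dirichlet space, with inner product $\langle g,h\rangle=\mathcal E(g,h)$ and norm $\|g\|$.

Let $\nu\ll\mu$ be a probability measure, and write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. We observe $n$ independent copies $(X_i,Y_i)$ of
$$X\sim\nu,\qquad Y=f^*(X)+\varepsilon .$$
Here $f^*\in\mathcal H\cap L^2(\nu)$, and $\varepsilon$ is independent of $X$, with mean $0$ and variance $\rho^2$.

For $\gamma,\lambda>0$, put
$$k_x=G(x,\cdot)\wedge\gamma\in\mathcal H,\qquad Pg(x)=\langle k_x,g\rangle,$$
and define
$$\hat f=\operatorname*{arg\,min}_{g\in\mathcal H}\ \frac1n\sum_{i=1}^n\big(Y_i-Pg(X_i)\big)^2+\lambda\|g\|^2. \tag{1}$$
Equivalently, $\hat f=\sum_i c_ik_{X_i}$, where $c=(K+n\lambda I)^{-1}(Y_1,\dots,Y_n)^{\top}$ and $K_{ij}=\langle k_{X_i},k_{X_j}\rangle$.

This is the random obstacle estimator in the explicit form of [TS, §3.1], which we take as its definition. In their language, $k_x/\gamma$ is the equilibrium potential of the obstacle $\{G(x,\cdot)\ge\gamma\}$, and $Pg(x)$ is the capacitary mean of $g$.

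### The theorem

Write $V(x,r)=\mu(B(x,r))\in(0,\infty)$, and let $g_B$ be the $\mu$-mean of $g$ over $B$. For a strongly local form, let $\Gamma_g$ be the energy measure of $g$, which has total mass $\|g\|^2$.

We use only the following part of the hypotheses of [TS]. There are a function $\Psi$, exponents $0<\beta<\alpha$ and $0<\beta'<\alpha'$, and constants $C,r_0>0$ and $\sigma\in(0,1)$ such that, for all $x\in M$:

* **(H1)** $2^{\alpha'}V(x,r)\le V(x,2r)\le CV(x,r)$ for $r>0$.
* **(H2)** $\Psi(R)\le C(R/r)^{\beta'}\Psi(r)$ for $0<r\le R$.
* **(H3)** $V(x,r)\ge r^\alpha/C$ and $\Psi(r)\le Cr^\beta$ for $0<r\le r_0$.
* **(H4)** The form is strongly local and, for $g\in\mathcal F$ and $r>0$,
$$\int_{B(x,r)}(g-g_{B(x,r)})^2\,d\mu\le C\,\Psi(r/\sigma)\,\Gamma_g\big(B(x,r/\sigma)\big).$$

**Theorem 1.** *Assume (H1)–(H4), and that $\nu\le D\mu$ for some constant $D$. Take $\gamma\asymp n^{(\alpha-\beta)/(\alpha+\beta)}$ and $\lambda\asymp n^{-\beta/(\alpha+\beta)}$. Then for every $n\ge1$,*
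$$\mathbb E\|\hat f-f^*\|_\nu^2\le C_*\big(\rho^2+\|f^*\|^2\big)\,n^{-\beta/(\alpha+\beta)} .$$
*In particular, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\hat f-f^*\|_\nu^2\le C_*\,\delta^{-1}\big(\rho^2+\|f^*\|^2\big)\,n^{-\beta/(\alpha+\beta)} .$$
*The constant $C_*$ depends only on $D$, the constants in (H1)–(H4), and those in the choice of $\gamma$ and $\lambda$.*

This contains the main theorem of [TS], their Theorem 1. There $\nu=\mu|_{\mathcal X}/\mu(\mathcal X)$ for a compact set $\mathcal X$, so $D=1/\mu(\mathcal X)$.

Their bound is written $\preceq\delta^{-1}n^{-\beta/(\alpha+\beta)}\|f^*\|^2$. The term $\rho^2$ also arises in their proof, and is absorbed into the implied constant in the last display of their Appendix B. We display it because it is needed when $f^*=0$.

### Previous work and what is new

The estimator and the rate are due to Talwai and Simchi-Levi [TS], and theirs is the only proof I know. It passes through eleven auxiliary results. Its analytic part uses the cutoff Sobolev inequality of Grigor'yan, Hu and Lau [GHL], the Green function estimates of Grigor'yan and Hu [GH], and a covering argument at the boundary of a uniform domain. Its statistical part compares three covariance operators, using an operator Bernstein inequality and Neumann series.

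The proof below uses none of these. All the geometry enters through one number,
$$\eta=\operatorname*{ess\,sup}_{x\sim\nu}\int\big(G(x,y)-\gamma\big)^+\,d\nu(y),$$
the mass that truncation removes from the Green function.

**Theorem 2.** *In the setting above, without (H1)–(H4), suppose that $\eta<\infty$. Put $\kappa=(\gamma+\lambda)/(n\lambda)$. Then*
$$\mathbb E\|\hat f-f^*\|_\nu^2\le\Big(1+\frac{2\eta}{\lambda}\Big)\Big[(2\kappa+\kappa^2)\rho^2+(1+\kappa)^2(\lambda+2\eta)\|f^*\|^2\Big].$$

There are three steps.

1. Lemma 1 shows that $\|g-Pg\|_\nu^2\le2\eta\|g\|^2$. To my knowledge this inequality and its proof are new, as is Theorem 2.
2. Lemma 2 is a leave-one-out argument in the style of Zhang [Z]; see also [BE, MR]. We keep the penalty inside the loss, so that one estimate controls both $P\hat f-f^*$ and $\|\hat f\|$.
3. Lemma 3 bounds $\eta$. It combines two classical devices: deriving a Sobolev inequality from a Poincaré inequality [SC, HK], and bounding level sets through the energy of truncations [B+].

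Beyond simplifying the proof, Theorem 1 gives a bound in expectation for all $n$. It also drops several hypotheses of [TS]: the two exit time bounds, the upper volume bound $V(x,r)\le Cr^\alpha$, and the requirement that $\mathcal X$ be compact with uniform interior.

## 2. Standard facts

We use three textbook facts [FOT, §§1.3–1.5, in particular Lemma 1.3.4 and Theorem 1.5.4]. Write $(\cdot,\cdot)$ for the pairing with respect to $\mu$.

* **(D1)** $\mathcal H$ is a separable Hilbert space, continuously embedded in $L^1(\omega\mu)$ for some strictly positive function $\omega$. Every $g\in\mathcal H$ is the limit, in norm and a.e., of a sequence in $\mathcal F$. If $g\in\mathcal F$, then $g^+\in\mathcal F$ and $\|g^+\|\le\|g\|$.
* **(D2)** Let $\psi\ge0$ and $G\psi=\int G(x,\cdot)\psi(x)\,d\mu(x)$. If $(\psi,G\psi)<\infty$, then $G\psi\in\mathcal H$. Moreover, for every $g\in\mathcal H$, we have $g\psi\in L^1(\mu)$ and $\langle G\psi,g\rangle=(\psi,g)$.
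* **(D3)** For $u\in L^2(\mu)$, the quantity $t^{-1}(u-T_tu,u)$ increases as $t\downarrow0$, and it is bounded if and only if $u\in\mathcal F$. For $u,h\in\mathcal F$, we have $t^{-1}(u-T_tu,h)\to\langle u,h\rangle$.

We also use the basic properties of the truncated Green function. For a.e. $x$ and every $\gamma>0$,
$$k_x\in\mathcal H,\qquad \|k_x\|^2\le\gamma,\qquad \langle k_x,h\rangle\ge0\quad\text{whenever } 0\le h\in\mathcal H. \tag{K}$$
In [TS] these are part of the construction of the estimator: the obstacle has capacity $1/\gamma$, and $Ph(x)$ is an average of $h$. For completeness, the Appendix proves (K) directly and checks that $x\mapsto k_x$ is measurable. Exceptional points $x$ can be ignored, because $\nu\ll\mu$.

## 3. Proof of Theorem 2

**Lemma 1.** *For every $g\in\mathcal H$, we have $\|g-Pg\|_\nu^2\le2\eta\|g\|^2$.*

*Proof.* Let $\varphi\ge0$ be bounded and measurable, and put
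$$u=\int G(x,\cdot)\varphi(x)\,d\nu(x),\qquad v=\int k_x\,\varphi(x)\,d\nu(x).$$
Since $\iint G\,d\nu\,d\nu\le\gamma+\eta<\infty$, (D2) applies to $\psi=\varphi\,d\nu/d\mu$. Thus $u\in\mathcal H$, and $\langle u,g\rangle=\int g\varphi\,d\nu$ for all $g\in\mathcal H$. By (K), $v$ is a Bochner integral in $\mathcal H$, and $\langle v,g\rangle=\int(Pg)\varphi\,d\nu$. By the embedding in (D1), this integral can be computed pointwise a.e.

Now $u-v\ge0$, so $\langle v,u-v\rangle\ge0$ by (K). Therefore
$$\|u-v\|^2\le\langle u,u-v\rangle=\iint\big(G(x,y)-\gamma\big)^+\varphi(x)\varphi(y)\,d\nu(x)\,d\nu(y)\le\eta\|\varphi\|_\nu^2 .$$
The last step uses $2\varphi(x)\varphi(y)\le\varphi(x)^2+\varphi(y)^2$ and the symmetry of $G$. It follows that
$$\int(g-Pg)\varphi\,d\nu=\langle u-v,g\rangle\le\sqrt\eta\,\|\varphi\|_\nu\|g\|.$$

Take $\varphi=(g-Pg)^+\wedge m$. The left side is then at least $\|\varphi\|_\nu^2$, so letting $m\to\infty$ gives $\|(g-Pg)^+\|_\nu^2\le\eta\|g\|^2$. Add the same inequality for $-g$. ∎

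Define the penalized risk
$$L(g)=\mathbb E\big(Y-Pg(X)\big)^2+\lambda\|g\|^2=\rho^2+\|Pg-f^*\|_\nu^2+\lambda\|g\|^2 .$$

**Lemma 2.** $\ \mathbb E\,L(\hat f)\le(1+\kappa)^2L(f^*)$.

*Proof.* Draw one more independent observation $(X_0,Y_0)$. For $0\le i\le n$, write
$$\ell_i(g)=\big(Y_i-Pg(X_i)\big)^2+\lambda\|g\|^2=|A_ig-b_i|^2 ,$$
where $A_ig=(\langle k_{X_i},g\rangle,\sqrt\lambda\,g)$ and $b_i=(Y_i,0)$ lie in the Hilbert space $\mathbb R\oplus\mathcal H$, with norm $|\cdot|$. By (K), $\|A_0\|_{\rm op}^2\le\gamma+\lambda$. Also $S:=\sum_{i=1}^nA_i^*A_i\ge n\lambda I$.

The estimator $\hat f$ minimizes $\ell_1+\dots+\ell_n$. Let $\tilde f$ minimize $\ell_0+\dots+\ell_n$, and put $z=A_0\tilde f-b_0$. The two normal equations are
$$\sum_{i=1}^nA_i^*(A_i\hat f-b_i)=0,\qquad \sum_{i=1}^nA_i^*(A_i\tilde f-b_i)=-A_0^*z .$$
Subtracting gives $S(\hat f-\tilde f)=A_0^*z$. Hence $A_0\hat f-b_0=z+A_0S^{-1}A_0^*z$, and so
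$$\ell_0(\hat f)\le(1+\kappa)^2|z|^2=(1+\kappa)^2\ell_0(\tilde f).$$

Since $\hat f$ is independent of $(X_0,Y_0)$, we have $\mathbb E\,\ell_0(\hat f)=\mathbb E\,L(\hat f)$. Since $\tilde f$ is symmetric in the $n+1$ observations and minimizes their total loss,
$$\mathbb E\,\ell_0(\tilde f)=\frac1{n+1}\,\mathbb E\sum_{i=0}^n\ell_i(\tilde f)\le\frac1{n+1}\,\mathbb E\sum_{i=0}^n\ell_i(f^*)=L(f^*).\qquad∎$$

*Proof of Theorem 2.* By Lemma 1 and the Cauchy–Schwarz inequality,
$$\|\hat f-f^*\|_\nu^2\le\Big(\|P\hat f-f^*\|_\nu+\sqrt{2\eta}\,\|\hat f\|\Big)^2\le\Big(1+\frac{2\eta}\lambda\Big)\big(L(\hat f)-\rho^2\big).$$
Lemma 1 also gives $L(f^*)\le\rho^2+(\lambda+2\eta)\|f^*\|^2$. Take expectations and apply Lemma 2. ∎

## 4. Proof of Theorem 1

In this section, constants depend only on those listed in Theorem 1.

**Lemma 3.** *If (H1)–(H4) hold and $\nu\le D\mu$, then $\eta\lesssim\gamma^{-\beta/(\alpha-\beta)}$ for all $\gamma>0$.*

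*Proof.* We first prove the weak Sobolev inequality
$$\nu\{|g|>t\}\lesssim\big(\|g\|/t\big)^{2\alpha/(\alpha-\beta)}\qquad(g\in\mathcal H,\ t>0). \tag{2}$$
By (D1), Fatou's lemma and homogeneity, we may assume that $g\in\mathcal F$ and $\|g\|=1$.

Fix $x\in M$ and $r\le r_0$, and put $B_j=B(x,2^jr)$. By Jensen's inequality, (H4), and then (H1)–(H3),
$$|g_{B_j}-g_{B_{j+1}}|^2\le\frac1{\mu(B_j)}\int_{B_{j+1}}(g-g_{B_{j+1}})^2d\mu\lesssim\frac{\Psi(2^{j+1}r/\sigma)}{V(x,2^jr)}\lesssim2^{-j(\alpha'-\beta')}\,r^{\beta-\alpha}.$$
Also $g_{B_j}\to0$, because $g\in L^2(\mu)$ and $\mu(B_j)\to\infty$. Taking square roots and summing over $j\ge0$ gives
$$|g_{B(x,r)}|\le C_0\,r^{(\beta-\alpha)/2}.$$

Given $t$, define $r$ by $C_0r^{(\beta-\alpha)/2}=t/2$. If $r>r_0$, then $t\lesssim1$, and (2) holds because $\nu$ is a probability measure.

Otherwise, let $\{x_i\}$ be a maximal $r$-separated subset of $M$. The balls $U_i=B(x_i,r)$ cover $M$, and by doubling the balls $B(x_i,r/\sigma)$ have bounded overlap. On $U_i$, the inequality $|g|>t$ forces $|g-g_{U_i}|>t/2$. Chebyshev's inequality and (H4) therefore give
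$$\nu\{|g|>t\}\le\frac{4D}{t^2}\sum_i\int_{U_i}(g-g_{U_i})^2d\mu\lesssim\frac{r^\beta}{t^2}\asymp t^{-2\alpha/(\alpha-\beta)} .$$
This proves (2).

Now apply (2) to $g=G(x,\cdot)\wedge2t$, which satisfies $\|g\|^2\le2t$ by (K). For a.e. $x$ and all $t>0$, we obtain $\nu\{G(x,\cdot)>t\}\lesssim t^{-\alpha/(\alpha-\beta)}$. Hence
$$\int\big(G(x,y)-\gamma\big)^+d\nu(y)=\int_\gamma^\infty\nu\{G(x,\cdot)>t\}\,dt\lesssim\gamma^{-\beta/(\alpha-\beta)}.\qquad∎$$

*Proof of Theorem 1.* With the stated choices of $\gamma$ and $\lambda$, Lemma 3 gives $\eta\lesssim n^{-\beta/(\alpha+\beta)}\asymp\lambda$. Also
$$\kappa=\frac{\gamma}{n\lambda}+\frac1n\asymp n^{-\beta/(\alpha+\beta)}\le1 .$$
Theorem 2 now gives the bound in expectation, and Markov's inequality gives the bound in probability. ∎

**Remark.** Theorem 2 does not require locality. For example, take the form of $(-\Delta)^s$ on $\mathbb R^d$, with $0<s\le1$ and $2s<d$. Then $G(x,y)=c\,|x-y|^{2s-d}$. If $\nu$ has a bounded density, direct integration gives $\eta\lesssim\gamma^{-2s/(d-2s)}$. So the estimator (1), tuned with $\alpha=d$ and $\beta=2s$, has risk $O(n^{-2s/(d+2s)})$.

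## Appendix: proof of (K)

This is a standard argument with excessive functions. We use the following consequence of (D1).

> **(W)** If a bounded sequence in $\mathcal H$ converges a.e. to $g$, then $g\in\mathcal H$ and the sequence converges weakly to $g$.

Indeed, by Mazur's lemma, any weak limit point is a norm limit of convex combinations of tails of the sequence. It therefore equals $g$, by the embedding in $L^1(\omega\mu)$.

By Fubini's theorem, for a.e. $x$ we have $\int p_s(x,\cdot)\,d\mu\le1$ and $T_tp_s(x,\cdot)=p_{s+t}(x,\cdot)$ for a.e. $s$ and all rational $t>0$. Fix such an $x$, and take $t$ rational below. For $a>0$, put
$$Q_t=e^{-at}T_t,\qquad w=\int_0^\infty e^{-as}p_s(x,\cdot)\,ds\in L^1(\mu),\qquad u_a=w\wedge\gamma\in L^1\cap L^\infty .$$
The function $w-Q_tw=\int_0^te^{-as}p_s(x,\cdot)\,ds$ is nonnegative and has integral at most $t$. In particular $Q_tu_a\le(Q_tw)\wedge\gamma\le u_a$. By the symmetry of $Q_t$,
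$$(u_a-Q_tu_a,\,u_a)\le(u_a-Q_tu_a,\,w)=(u_a,\,w-Q_tw)\le\gamma t .$$
Also $(u_a-Q_tu_a,h)\ge0$ for $0\le h\in\mathcal F$. Divide both inequalities by $t$ and let $t\downarrow0$. By (D3), $u_a\in\mathcal F$ and
$$\|u_a\|^2+a(u_a,u_a)\le\gamma,\qquad \langle u_a,h\rangle+a(u_a,h)\ge0 .$$

As $a\downarrow0$, we have $u_a\uparrow k_x$ and $a|(u_a,h)|\le\sqrt{a\gamma}\,\|h\|_{L^2(\mu)}\to0$. So (W) gives $k_x\in\mathcal H$, $\|k_x\|^2\le\gamma$, and $\langle k_x,h\rangle\ge0$ for $0\le h\in\mathcal F$. For $0\le h\in\mathcal H$, take $h_m\in\mathcal F$ approximating $h$ as in (D1). Then $h_m^+\to h$ weakly by (W), so again $\langle k_x,h\rangle\ge0$. This proves (K).

Finally, the functionals $g\mapsto(g,\psi)$ with $|\psi|\le\omega$ separate the points of $\mathcal H$, so they span a dense subspace of its dual. Each map $x\mapsto(k_x,\psi)$ is measurable by Fubini's theorem. Since $\mathcal H$ is separable, $x\mapsto k_x$ is measurable as a map into $\mathcal H$. ∎

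## References

[B+] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre and J. L. Vázquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 22 (1995), 241–273.

[BE] O. Bousquet and A. Elisseeff, Stability and generalization, *J. Mach. Learn. Res.* 2 (2002), 499–526.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GH] A. Grigor'yan and J. Hu, Heat kernels and Green functions on metric measure spaces, *Canad. J. Math.* 66 (2014), 641–699.

[GHL] A. Grigor'yan, J. Hu and K.-S. Lau, Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces, *J. Math. Soc. Japan* 67 (2015), 1485–1549.

[HK] P. Hajłasz and P. Koskela, Sobolev met Poincaré, *Mem. Amer. Math. Soc.* 145 (2000), no. 688.

[MR] J. Mourtada and L. Rosasco, An elementary analysis of ridge regression with random design, arXiv:2203.08564 (2022).

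[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[TS] P. Talwai and D. Simchi-Levi, Nonparametric regression in Dirichlet spaces: a random obstacle approach, arXiv:2412.14357 (2024).

[Z] T. Zhang, Leave-one-out bounds for kernel methods, *Neural Computation* 15 (2003), 1397–1437.
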